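\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\title{Riemann-Roch formulas for arbitrary cohomology operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\renewcommand{\AA}{\mathbb A}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\base}{\mathscr S}
\newcommand{\HB}{\mathbf H_{\mathrm B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\td}{Td}
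\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
D\'eglise's Riemann-Roch theorem describes how a morphism of oriented motivic ring spectra interacts with Gysin and residue morphisms. We extend it to cohomology operations, that is, natural transformations of presheaves of sets given in a single bidegree. The main result concerns rational theories on regular schemes quasi-projective over a field or over $\ZZ$. Every operation satisfies an explicit Riemann-Roch formula for all projective morphisms of positive codimension, and every polynomial operation does so in codimension zero. In particular, additivity alone forces compatibility with Chow correspondences. Counterexamples show that this range is optimal and that every prime must be inverted. With integral coefficients and on possibly singular schemes, we treat regular closed immersions for all operations and projective lci morphisms for all stable operations. The residual formula is proved for operations admitting one delooping.
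\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent\textbf{History.}
Since Grothendieck, a Riemann-Roch formula is a rule for moving a natural transformation of cohomology theories across a direct image. Panin and Smirnov found such a rule for multiplicative transformations of oriented theories on smooth varieties (\cite{Panin}), and D\'eglise brought it to arithmetic geometry. Let $\varphi:\E\to\F$ be a morphism of ring spectra, both oriented and absolutely pure. For a projective lci morphism $f$ with virtual tangent bundle $\tau_f$, and a regular closed pair $(X,Z)$ with normal bundle $N$, Theorems 4.3.2 and 4.2.3 of \cite{Deg} read:
\begin{align}
\varphi(f_*y)&=f_*\big(\td_\varphi(\tau_f).\varphi(y)\big),
 \tag{$\mathrm{GRR}_\varphi$}\label{eq:GRRphi}\\
\partial_{X,Z}\varphi(u)&=\td_\varphi(-N).\varphi(\partial_{X,Z}u).
 \tag{$\partial\mathrm{RR}_\varphi$}\label{eq:dRRphi}
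\end{align}
Later work enlarged the class of schemes, morphisms and theories (\cite{Nav1,DegBiv,DJK,NN}). In all of it, the transformation either comes from a morphism of spectra or is multiplicative with an invertible Todd series.

A second line of results starts with the formulas without denominators for Chern classes (\cite{Jou,Gil,Nav2}). It leads to Vishik's general Riemann-Roch theorem (\cite{Vis1,Vis2}), which allows any operation, even a non-additive one, between theories such as Chow groups, $K_0$ or algebraic cobordism of smooth varieties. These results only concern closed immersions. Vishik points out this contrast in the introduction of \cite{Vis2}: one has either arbitrary operations or arbitrary projective morphisms. Our purpose is to have both.

\bigskip

\noindent\textbf{Operations.}
By an \emph{operation} we mean a morphism of presheaves of sets $\theta:\E^{p,q}\to\F^{**}$, given for one bidegree $(p,q)$. It need not be multiplicative, additive, stable, or induced by a map of motivic spaces.

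An operation can be differentiated along a class $y$ of bidegree $(p-2c,q-c)$, for $c>0$. If $\xi_1,\dots,\xi_c$ are the hyperplane classes of $(\PP^1)^c$, the derivative is the operation $\nabla_y\theta$ defined by
$$
\theta(x+\xi_1\cdots\xi_c.y)=\theta(x)+\xi_1\cdots\xi_c.(\nabla_y\theta)(x).
$$
For rational theories, we call $\theta$ \emph{polynomial} if it is so on every finite dimensional space of classes. In that case we also allow $c=0$, and $\nabla_y\theta$ is then the usual directional derivative.

\bigskip

\noindent\textbf{Riemann-Roch formulas.}
Let $\E$ and $\F$ be rational oriented ring spectra on regular schemes quasi-projective over a field or over $\ZZ$. We give them their canonical additive orientations; other choices only insert Todd classes (Par.~\ref{num:todd}). Let $f:Y\to X$ be a projective morphism of codimension $c\geq0$, and let $\theta$ be \emph{any} operation, polynomial if $c=0$. Our main result, Theorem \ref{thm:main}, is the formula
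\begin{equation}\tag{$\mathrm{GRR}_\theta$}\label{eq:GRRtheta}
\begin{split}
\theta(f_*y)
&=\theta(0)+f_*\Big(\int_0^1(\nabla_y\theta)(a.f^*f_*y)\,da\Big)\\
&=\sum_{k\geq0}\frac1{k!}\int_{[Y/X]^k}(\nabla_{y_k}\cdots\nabla_{y_1}\theta)(0).
\end{split}
\end{equation}
The first integrand is a polynomial in $a$. The sum is finite. Its $k$-th term is a direct image from $Y\times_X\dots\times_XY$, taken with respect to the virtual fundamental class, and $y_j$ is the pullback of $y$ from the $j$-th factor.

For additive $\theta$, only the linear term remains and we get a formula in Grothendieck's style (Th.~\ref{thm:additive}). It shows that \emph{every additive natural transformation commutes with Chow correspondences}. For a morphism of presheaves of rings, it removes the invertibility condition on the Todd series.

The formula cannot be extended to a larger range of codimensions or to smaller coefficient rings (Section \ref{sec:optimal}). No formula of this shape holds for all additive operations in any given codimension $c<0$. None holds in any given codimension $c\geq0$ if one prime is left uninverted. None holds for all operations when $c=0$.

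With integral coefficients and on possibly singular schemes, we prove a formula for regular closed immersions and all operations (Th.~\ref{thm:closed}), and one for projective lci morphisms and all $\PP^1$-stable operations (Th.~\ref{thm:stable}). Conversely, a formula in relative dimension $d$ forces the existence of $d$ deloopings (Prop.~\ref{prop:converse}). The residual formula needs only one delooping, and no compatibility with supports or boundary maps (Th.~\ref{thm:residue}). Both \eqref{eq:GRRphi} and \eqref{eq:dRRphi} are special cases (Ex.~\ref{ex:ring}).

For operations defined on all schemes, the series in \eqref{eq:GRRtheta} is valid for every regular separated noetherian $X$ (Cor.~\ref{cor:regular}). We do not settle the case where $X$ is singular.

\bigskip

\noindent\textbf{Method and comparison with earlier work.}
The classical proof factors $f$ through a closed immersion $i:Y\to\PP^n_X$. This is impossible here, because $i_*y$ lies in a bidegree where $\theta$ is not defined. Instead we alter $X$ and split the fundamental cycle of $Y$ in two. One part lies over divisors and is handled by induction on $\dim X$. The other is equidimensional, and pencils reduce it to finite cycles, then to sections. No step raises the bidegree beyond those of $y$ and $f_*y$.

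Several ingredients are borrowed. Theorem \ref{thm:closed} extends Vishik's theorem to our setting, by the deformation argument of \cite[Chap.~15]{Ful}. Induction on the dimension through divisors is central in \cite{Vis1,Vis2}. The splitting of finite cycles over a covering comes from Suslin and Voevodsky \cite{SV}. Pappas \cite{Pap} also had to avoid large projective spaces, in order to control denominators. The series in \eqref{eq:GRRtheta} resembles the multi-singularity formulas that Ohmoto \cite{Ohm} relates to Vishik's operations. For operations induced by maps of spectra, Theorem \ref{thm:stable} is close to the naturality of the Gysin maps of \cite{DJK}.

For $K_0$, and for theories obtained from algebraic cobordism in characteristic $0$, operations have been classified (\cite{Riou,Vis2}), which gives another approach in those cases. Our proof uses no classification. It applies in all bidegrees and to all rational oriented theories, for instance motivic, Betti or Deligne cohomology, and it works in mixed characteristic.

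\subsection*{Outline of the work}
Section 1 defines operations and their twists by vector bundles. Section 2 contains the integral formulas. Section 3 collects the facts on cycles that are used in Section 4 to prove the main theorem. Section 5 gives applications and counterexamples.

\section*{Notations and conventions}

Schemes are noetherian and finite dimensional. An $X$-scheme is \emph{projective} if it is a closed subscheme of some $\PP^n_X$. The \emph{codimension} of an lci morphism is the opposite of its virtual relative dimension. Ranks and codimensions are taken to be constant. For a vector bundle $V$, we write $\PP(V)$ for its bundle of lines and $e(V)$ for its top Chern class. Obvious pullbacks are omitted.

We fix a base $S$ and a full subcategory $\base$ of the category of $S$-schemes. It is required to be stable under open subschemes, projective bundles, and blow-ups along the regular closed immersions of $\base$. One may take all schemes, regular schemes, or smooth $S$-schemes.

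We fix two $\base$-absolute oriented ring spectra $\E$ and $\F$ (\cite[Def.~1.2.1, 2.1.2]{Deg}) and a bidegree $(p,q)$. We put
$$
\E^{(n)}=\E^{p+2n,q+n},\qquad \F^{**}=\textstyle\bigoplus_{a,b}\F^{a,b}.
$$
If $X\in\base$, the cohomology of any $X$-scheme is defined by pulling back the spectrum $\E_X$. Absolute purity of $\E$ and $\F$ is assumed only in Section \ref{sec:residues}.

\section{Cohomology operations}

\subsection{Oriented cohomologies}

\begin{num}\label{num:gysin}
We use the following properties of $\E$ and $\F$. The projective bundle theorem holds and Chern classes are nilpotent (\cite[\S2.1]{Deg}). A projective lci morphism $f:Y\to X$ of relative dimension $d$ has a Gysin morphism $f_*:\E^{(n)}(Y)\to\E^{(n-d)}(X)$. Gysin morphisms are compatible with composition and transversal base change, and satisfy the projection formula. For a regular closed immersion $i$ with normal bundle $N$ one has $i^*i_*z=e(N).z$, and for a divisor $D$ one has $i_*1=c_1(\OO(D))$. This is proved in \cite[\S3]{Deg} under a purity assumption, and in \cite{Nav1,DegBiv} in general.

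If $V$ is a vector bundle on $Z$ and $s:Z\to\PP(V\oplus1)$ is the zero section, the projective bundle theorem gives an exact sequence (\cite[\S2.2]{Deg})
\begin{equation}\label{eq:thom}
0\to\F^{**}(Z)\xrightarrow{s_*}\F^{**}(\PP(V\oplus1))\to\F^{**}(\PP(V))\to0.
\end{equation}
\end{num}

\begin{lm}\label{lm:blowup}
Let $Z\to X$ be a regular closed immersion of positive codimension, with blow-up $\tilde X$ and exceptional divisor $D$. The following sequence is exact:
$$
0\to\F^{**}(X)\to\F^{**}(\tilde X)\oplus\F^{**}(Z)\to\F^{**}(D)\to0.
$$
\end{lm}
\begin{proof}
By cdh descent (\cite[Prop.~3.7]{Cis}), these maps form a long exact sequence, so it suffices to prove surjectivity on the right. Let $j:D\to\tilde X$ be the inclusion. A class on the projective bundle $D/Z$ is the sum of a class coming from $Z$ and a class $c_1(\OO(-1)).w=j^*j_*w$.
\end{proof}

\subsection{Operations and their twists}

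\begin{df}
Let $T\in\base$. An \emph{operation on $\E^{(n)}$ over $T$} is a morphism $\theta:\E^{(n)}\to\F^{**}$ of presheaves of sets on $\base/T$. It is \emph{pointed} if $\theta(0)=0$, and \emph{additive} if it is a morphism of presheaves of groups.
\end{df}

Unless otherwise stated, $n=0$. As $(p,q)$ is arbitrary, this is no restriction. An operation over $T$ restricts to an operation over any $X\in\base/T$. For $x\in\E^{(0)}(X)$, we get a pointed operation over $X$ by putting
$$
\Delta_x\theta(z)=\theta(x+z)-\theta(x).
$$

\begin{num}
Let $\theta$ be a pointed operation over $T$, and let $V$ be a vector bundle of rank $r$ on $Z\in\base/T$. For $z\in\E^{(-r)}(Z)$, the class $s_*z$ vanishes on $\PP(V)$, hence so does $\theta(s_*z)$. By \eqref{eq:thom}, there is a unique class $\theta^V(z)\in\F^{**}(Z)$ such that
\begin{equation}\label{eq:twist}
\theta(s_*z)=s_*\theta^V(z).
\end{equation}
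This construction commutes with base change, so $\theta^V$ is a pointed operation on $\E^{(-r)}$ over $Z$. It depends only on the isomorphism class of $V$ and on the restriction of $\theta$ to $\base/Z$. Applying $s^*$ gives
\begin{equation}\label{eq:euler}
\theta(e(V).z)=e(V).\theta^V(z).
\end{equation}
\end{num}

\begin{df}
We call $\theta^V$ the \emph{twist} of $\theta$ by $V$. The twist by the trivial line bundle is the \emph{desuspension} $\sigma\theta$. A \emph{delooping} of $\theta$ is a pointed operation $\Theta$ on $\E^{(1)}$ such that $\sigma\Theta=\theta$.
\end{df}

\section{Integral Riemann-Roch formulas}

\subsection{The case of closed immersions}

\begin{thm}\label{thm:closed}
Let $i:Z\to X$ be a regular closed immersion in $\base$, with normal bundle $N$ of rank $c$. For any pointed operation $\theta$ over $X$ and any $z\in\E^{(-c)}(Z)$,
$$
\theta(i_*z)=i_*\theta^N(z).
$$
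\end{thm}
\begin{proof}
If $c=0$, then $Z$ is open and closed and the claim is clear. Otherwise, let $M$ be the blow-up of $\AA^1_X$ along $Z\times0$. Its exceptional divisor is $D=\PP(N\oplus1)$, and the strict transform of $X\times0$ is the blow-up $\tilde X$ of $X$ along $Z$. The strict transform $I:\AA^1_Z\to M$ is a regular closed immersion which misses $\tilde X$. It is transversal to $D$, where it induces the zero section, and to $X\times1$, where it induces $i$. Put
$$
\eps=\theta(I_*z)-I_*\theta^{N_I}(z)\in\F^{**}(M).
$$
This class vanishes on $D$ by \eqref{eq:twist}, and on $\tilde X$ because $\theta$ is pointed.

By Lemma \ref{lm:blowup} for $(\AA^1_X,Z\times0)$ and homotopy invariance, $\eps$ is the pullback of a class $w\in\F^{**}(X)$ which vanishes on $Z$. As $w$ also vanishes on $\tilde X$, the same lemma for $(X,Z)$ gives $w=0$. So $\eps=0$, and we conclude by restricting to $X\times1$.
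\end{proof}

\begin{cor}\label{cor:twist}
Let $\theta$ be a pointed operation.
\begin{enumerate}
\item For an exact sequence $0\to V'\to V\to V''\to0$ of vector bundles, $\theta^V=(\theta^{V''})^{V'}$. In particular $\theta^V=\theta^{V'\oplus V''}$, and twists commute with each other.
\item The operation $\sigma\theta$ is additive.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The zero section of $\PP(V\oplus1)$ factors through $\PP(V'\oplus1)$, whose normal bundle restricts to $V''$ on the zero section. Apply the theorem to each of the two immersions.

(2) The sections $s_0$ and $s_\infty$ of $\PP^1_Z$ have the same Gysin morphism. The class $x=s_{0*}z$ vanishes along $s_\infty$, so $\Delta_x\theta$ and $\theta$ have the same restriction along $s_\infty$. The theorem for $\Delta_x\theta$ gives
$\theta(s_{0*}z+s_{\infty*}z')=s_{0*}\sigma\theta(z)+s_{\infty*}\sigma\theta(z')$.
\end{proof}

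The next statement makes twists explicit. It replaces the Todd class.

\begin{prop}\label{prop:expansion}
Let $\theta$ be a pointed operation over $T$ and let $r\geq1$. There are unique pointed operations $S_I\theta$ on $\E^{(-r)}$ over $T$, indexed by the monomials $c_I$ in $c_1,\dots,c_r$, such that
$$
\theta^V(z)=\sum_Ic_I(V).S_I\theta(z)
$$
for every vector bundle $V$ of rank $r$ on any $Z\in\base/T$. The constant term is $\sigma^r\theta(z)$.
\end{prop}
\begin{proof}
On a product of $r$ projective bundles over $Z$, let $\lambda_j$ be the tautological line bundles. Put $t_j=c_1(\lambda_j)$ and $\Lambda=\bigoplus\lambda_j$. The classes $\theta^\Lambda(z)$ on $(\PP^m_Z)^r$, for all $m$, define a symmetric power series $\Phi\in\F^{**}(Z)[[t_1,\dots,t_r]]$. The $S_I\theta(z)$ must be its coefficients with respect to the elementary symmetric functions, and we define them in this way.

By the splitting principle and Corollary \ref{cor:twist}, it remains to check the formula for a sum $V=\bigoplus L_j$ of line bundles. Choose $m$ such that $c_1(L_j)^m=0$ for all $j$. On the product of the $\PP(L_j\oplus\OO^m)$ over $Z$, write $\theta^\Lambda(z)=g(t_1,\dots,t_r)$, where $g$ is a polynomial over $\F^{**}(Z)$. Restriction to $(\PP^{m-1}_Z)^r$ shows that $g\equiv\Phi$ modulo $(t_1^m,\dots,t_r^m)$. Restriction to the section given by the $L_j$ then yields
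$$
\theta^V(z)=g(c_1(L_1),\dots,c_1(L_r))=\Phi(c_1(L_1),\dots,c_1(L_r)).
$$
The constant term is found by taking $V$ trivial.
\end{proof}

\subsection{Residues}\label{sec:residues}

\begin{num}
Assume here that $\E$ and $\F$ are absolutely pure, so that a regular closed pair in $\base$ has a Gysin long exact sequence and a residue map (\cite[Def.~3.1.2]{Deg}).

For $W\in\base$, let $\partial_t:\E^{**}(W\times\GG)\to\E^{**}(W)$ be the residue of the pair $(\AA^1_W,W\times0)$. It is surjective, and its kernel consists of the classes coming from $W$. For $z\in\E^{**}(W)$, we denote by $\{t\}z$ the unique class with residue $z$ which vanishes at $t=1$.

Let $(X,Z)$ be a regular closed pair with normal bundle $N$, and put $U=X-Z$. We write $\partial_Z$ for the residues of both $(X,Z)$ and $(X\times\GG,Z\times\GG)$. The boundary maps of the localization sequences for $Z$ and for $t=0$ anticommute. The purity isomorphisms commute with them, being induced by maps of spectra of even degree. Thus
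$$
\partial_t\partial_Z=-\partial_Z\partial_t.
$$
Since $\partial_Z$ commutes with restriction to $t=1$, it follows that $\partial_Z(\{t\}u)=-\{t\}\partial_Zu$.
\end{num}

\begin{thm}\label{thm:residue}
With these notations, let $\theta$ be an operation over $X$ with a delooping $\Theta$. For any $u\in\E^{(0)}(U)$,
$$
\partial_Z\theta(u)=\partial_t\,\Theta^N\big(\{t\}\partial_Zu\big).
$$
\end{thm}
\begin{proof}
The scheme $W=\AA^1_X-(Z\times0)$ has two disjoint closed subschemes $\iota:U\times0\to W$ and $\kappa:Z\times\GG\to W$, with normal bundles $\OO$ and $N$. The complement of their union is $U\times\GG$. So for $\E$, and likewise for $\F$, we have an exact sequence
$$
\E^{**}(U\times\GG)\xrightarrow{(\partial_t,\partial_Z)}
\E^{**}(U)\oplus\E^{**}(Z\times\GG)\xrightarrow{\iota_*+\kappa_*}\E^{**}(W).
$$
Applied to the class $\{t\}u$, it gives $\iota_*u=\kappa_*(\{t\}\partial_Zu)$ in $\E^{(1)}(W)$. We evaluate $\Theta$ on both sides with Theorem \ref{thm:closed}:
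$$
\iota_*\theta(u)=\kappa_*\Theta^N(\{t\}\partial_Zu).
$$
By exactness for $\F$, there is a class $w$ on $U\times\GG$ with $\partial_tw=-\theta(u)$ and $\partial_Zw=\Theta^N(\{t\}\partial_Zu)$. The relation $\partial_t\partial_Zw=-\partial_Z\partial_tw$ is the required formula.
\end{proof}

\subsection{Stable operations}

\begin{df}
A \emph{stable operation} over $T$ is a family $\theta=(\theta_n)_{n\in\ZZ}$ of pointed operations on the $\E^{(n)}$ over $T$ such that $\sigma\theta_{n+1}=\theta_n$.
\end{df}

\begin{num}\label{num:virtual}
By Corollary \ref{cor:twist}, the $\theta_n$ are additive. By the same corollary, if $V$ is a vector bundle of rank $r$ on $T$, the family $\theta^V=((\theta_{n+r})^V)_n$ is again stable. Extracting coefficients on products of projective spaces, we see that the families $S_I\theta$ are stable too.

So the $S_I$ are endomorphisms of the group of stable operations over $T$. By the projection formula, they commute with multiplication by the Chern classes of $V$. These classes generate a nilpotent ideal, and
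$$
\theta^V=\theta+\sum_{c_I\neq1}c_I(V).S_I\theta.
$$
Hence twisting by $V$ is a unipotent automorphism. Corollary \ref{cor:twist}(1) now gives an action $\theta\mapsto\theta^\nu$ of the Grothendieck group $K_0(T)$ of vector bundles. It is compatible with restriction along morphisms $T'\to T$.
\end{num}

\begin{thm}\label{thm:stable}
Let $f:Y\to X$ be a projective lci morphism in $\base$, with virtual tangent bundle $\tau_f$. For any stable operation $\theta$ over $X$ and any $y\in\E^{(m)}(Y)$,
$$
\theta(f_*y)=f_*\theta^{-\tau_f}(y).
$$
\end{thm}
\begin{proof}
The statement is stable under composition and holds for closed immersions by Theorem \ref{thm:closed}. It remains to treat the projections $p:\PP^n_X\to X$. We use induction on $n$, for all $X$ at once; the case $n=0$ is trivial. For $X'\in\base/X$ and $y$ a class on $\PP^n_{X'}$, put
$$
\eps(y)=\theta(p_*y)-p_*\theta^{-\tau_p}(y).
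$$
This is additive in $y$. It vanishes on the image of $h_*$ whenever $h$ is a regular closed immersion such that the theorem holds for $ph$. This applies when $h$ is a section and, by induction, when $h$ is a hyperplane. Let $s$ be a constant section. As $y-p^*s^*y$ is a direct image from a hyperplane, $\eps(y)=\eps(p^*s^*y)$. So we must show that $\eps(p^*x)=0$ for any class $x$ on $X$.

Take $X'=\PP^n_X$, let $h:X'\to\PP^n_{X'}$ be the diagonal section, and put $y=h_*x$. Then $\eps(y)=0$. By transversality, $s^*y$ is the class $s_*x$ on $X'$. Therefore $\eps(p^*s_*x)=0$. Now $s:X\to X'$ and its base change $\PP^n_X\to\PP^n_{X'}$ have trivial normal bundles, so their Gysin morphisms commute with stable operations. This gives $\eps(p^*s_*x)=s_*\eps(p^*x)$. We conclude because $s_*$ is injective.
\end{proof}

\begin{ex}\label{ex:ring}
Let $\varphi:\E^{**}\to\F^{**}$ be a morphism of presheaves of bigraded rings on $\base/T$. From $s_*z=s_*(1).z$ we get $\varphi^V(z)=\rho(V).\varphi(z)$, where $\rho(V)=\varphi^V(1)$. The class $\rho$ is multiplicative on exact sequences by Corollary \ref{cor:twist}. By Proposition \ref{prop:expansion} and \eqref{eq:euler}, there is a series $\Psi(t)=bt+\cdots$ such that $\varphi(c_1(L))=\Psi(c_1(L))$, and $\rho(L)$ is the value of $\Psi(t)/t$ at $c_1(L)$. In particular $\sigma\varphi=b\varphi$.

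If $b$ is invertible, the family $\theta_n=b^{-n}\varphi$ is stable, and Theorem \ref{thm:stable} is \eqref{eq:GRRphi} with $\td_\varphi=\rho^{-1}$. If $\varphi$ comes from a morphism of ring spectra, then $b=1$ and $\varphi$ commutes with $\partial_t$. Theorem \ref{thm:residue} is then \eqref{eq:dRRphi}.
\end{ex}

In positive relative dimension, deloopings are necessary.

\begin{prop}\label{prop:converse}
Let $\theta$ be a pointed operation over $T$, and let $R$ be an operation on $\E^{(d)}$ over $\PP^d_T$. Assume that $\theta p_*=p_*R$ for all projections $p:\PP^d_X\to X$ with $X\in\base/T$. Then $\theta=\sigma^d\Theta$ for a pointed operation $\Theta$, which is additive if $R$ is.
\end{prop}
\begin{proof}
Let $\Theta$ be the restriction of $R-R(0)$ along a constant section $s$. As $p_*R(0)=\theta(0)=0$, Theorem \ref{thm:closed} gives $\theta(x)=p_*R(s_*x)=p_*s_*\sigma^d\Theta(x)=\sigma^d\Theta(x)$.
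\end{proof}

\section{Cycles and alterations}

\subsection{Integration along cycles}

\begin{num}\label{num:rational}
From now on, $S$ is the spectrum of a field or of $\ZZ$, and $\base$ is the category of regular quasi-projective $S$-schemes. All its morphisms are lci. An \emph{alteration} of an integral scheme $V$ is a projective, surjective and generically finite morphism $W\to V$ with $W\in\base$ connected. We use de Jong's theorem (\cite[Th.~4.1 and 8.2]{dJ}) in the following form.
\begin{enumerate}
\item[(A)] If $V$ is an integral quasi-projective $S$-scheme and $V'\subsetneq V$ is closed, there is an alteration $W\to V$ such that the preimage of $V'$ lies in a finite union of regular divisors.
\end{enumerate}
If $V_1\to V$ is projective and surjective, some alteration of $V$ factors through $V_1$: alter the closure of a closed point of the generic fiber.

We also assume that $\E$ and $\F$ are $\QQ$-linear. They are then, in a unique way, algebras over the Beilinson motivic cohomology spectrum $\HB$ (\cite[14.2.16]{CD}). This gives them a \emph{canonical orientation}, whose formal group law is additive. We use it everywhere except in Paragraph \ref{num:todd}.
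\end{num}

\begin{num}\label{num:cycles}
For a projective morphism $p:Z\to X$, consider the Borel-Moore group
$$
H_d(Z/X)=\Hom\big(p_*\mathbf 1_Z(d)[2d],\mathbf H_{\mathrm B,X}\big).
$$
These groups form a bivariant theory with localization sequences (\cite{DegBiv}). In particular they have direct images $g_*$, base changes $\pi^*$, products $\beta.\alpha$, and fundamental classes $[Z/X]$ for lci morphisms, compatible with composition.

Suppose that $X$ is regular. For a point $z\in Z$ over $x\in X$, put
$$
\delta(z)=\operatorname{trdeg}(\kappa(z)/\kappa(x))-\dim\OO_{X,x}.
$$
The niveau spectral sequence identifies $H_d(Z/X)$ with the rational Chow group of cycles of $\delta$-dimension $d$ on $Z$ (\cite{BD}; see \cite[Th.~1(VI)]{DFJK}). The identification respects direct images, and it sends $[Z/X]$ to the fundamental cycle when $Z$ is regular. Thus, for $X\in\base$, the group $H_d(Z/X)$ is spanned by the classes $g_*[W/X]$, where $g$ is an alteration of an integral closed subscheme of $\delta$-dimension $d$. It vanishes for $d<-\dim X$.

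A class $\alpha\in H_d(Z/X)$ defines a map
$$
\int_\alpha:\E^{(n)}(Z)\to\E^{(n-d)}(X),\qquad y\mapsto p_*(y.\alpha),
$$
and similarly for $\F$. For $\alpha=[Z/X]$ this is the Gysin morphism. The bivariant axioms give
\begin{equation}\label{eq:rules}
\int_{g_*\alpha}y=\int_\alpha g^*y,\qquad
\pi^*\int_\alpha y=\int_{\pi^*\alpha}y,\qquad
\int_{\beta.\alpha}y=\int_\alpha\int_\beta y.
\end{equation}
If $\pi:X'\to X$ is an alteration of $X\in\base$, the first rule gives $\pi_*\pi^*=\deg(\pi)$. So $\pi^*$ is injective on $\F^{**}(X)$.
\end{num}

\begin{num}
Our operations are only defined on regular schemes, whereas base change produces singular ones. For a quasi-projective $S$-scheme $Z$, we therefore put
$$
\bar\E^{(n)}(Z)=\varprojlim_{W\in\base/Z}\E^{(n)}(W),
$$
and define $\bar\F^{**}(Z)$ likewise. An element $y$ is a compatible family of classes $y_W$. Operations act on such families, and nothing changes when $Z\in\base$.
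\end{num}

\begin{lm}\label{lm:extend}
For $X\in\base$ and $\alpha\in H_d(Z/X)$, the map $\int_\alpha$ extends to $\bar\E^{(n)}(Z)$ and $\bar\F^{**}(Z)$, in a unique way compatible with the first rule of \eqref{eq:rules}. The other two rules still hold when the bases involved lie in $\base$.
\end{lm}
\begin{proof}
Fix a family $y$. For an integral closed subscheme $V\subset Z$ of $\delta$-dimension $d$, choose an alteration $g:W\to V$. We are forced to assign to $V$ the value
$$
\langle V\rangle=\deg(g)^{-1}\int_{[W/X]}y_W.
$$
It does not depend on $g$, since two alterations are dominated by a third. Extend it linearly to cycles.

We claim that $\langle g_*\gamma\rangle=\int_\gamma y_W$ for every projective $g:W\to Z$ with $W\in\base$, and every cycle $\gamma$ of $\delta$-dimension $d$ on $W$. After altering the components of $\gamma$, we may assume that $W$ is connected and $\gamma=[W]$. If $W$ is generically finite over $V=g(W)$, the claim is the definition. Otherwise $g_*\gamma=0$. Choose an alteration $V'\to V$. After altering $W$, we may factor $g$ through a map $h:W\to V'$. Then $\int_\gamma y_W=\int_{h_*\gamma}y_{V'}=0$, because $V'$ has $\delta$-dimension less than $d$. This proves the claim.

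Up to a nonzero factor, the divisor of a rational function on an integral subscheme of $Z$ is the direct image of a principal divisor on an alteration. By the claim, $\langle-\rangle$ vanishes on it. So $\langle-\rangle$ is defined on $H_d(Z/X)$, and it satisfies the first rule. The other rules reduce to those for actual cohomology classes, on writing $\alpha$, respectively $\beta$, as a direct image from a scheme of $\base$.
\end{proof}

\subsection{Splitting principles for cycles}

In this subsection, $X\in\base$ is connected and $Z$ is a closed subscheme of $\PP^N_X$, with $N\geq1$.

\begin{lm}\label{lm:split}
Let $\alpha\in H_d(Z/X)$.
\begin{enumerate}
\item There is an alteration $\pi:X'\to X$ such that $\pi^*\alpha=\alpha'+\alpha''$, where:
\begin{itemize}
\item $\alpha'$ comes from a closed subscheme of $Z_{X'}$ whose fibers over $X'$ have dimension at most $d$; in particular $\alpha'=0$ if $d<0$;
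\item $\alpha''$ is a linear combination of classes $g_*[W/X']$, where $W\in\base$ and $W\to X'$ factors through a regular divisor.
\end{itemize}
\item If $Z$ is finite over $X$ and $d=0$, there is an alteration $\pi:X'\to X$ such that $\pi^*\alpha$ is a linear combination of sections of $Z_{X'}/X'$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Replace $Z$ by the support of a cycle representing $\alpha$. Its generic fiber then has dimension at most $d$. Let $U\subset X$ be a dense open subscheme over which $Z$ is flat. By \cite[5.2.2]{RG}, there is a blow-up $X_1\to X$, with center outside $U$, over which the strict transform $Z_1$ of $Z$ is flat. All fibers of $Z_1$ have dimension at most $d$.

By (A), choose an alteration $X'\to X_1$ such that the preimage of $X-U$ lies in a union of regular divisors $D_j$. Every integral closed subscheme of $Z_{X'}$ lies either in $Z_1\times_{X_1}X'$ or over some $D_j$. It remains to represent $\pi^*\alpha$ by a cycle and to alter its components of the second kind.

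(2) Choose a finite normal extension of $\kappa(X)$ containing the residue fields of the generic fiber of $Z$, and an alteration $X'$ whose function field contains that extension. An integral closed subscheme of $Z_{X'}$ of $\delta$-dimension $0$ is then finite and birational over $X'$. As $X'$ is normal, it is a section.
\end{proof}

\begin{lm}\label{lm:pencil}
Assume that the fibers of $Z/X$ have dimension at most $d$, where $d\geq1$. After base change to an alteration of $X$, there exist an integer $m$, a $\PP^1$-bundle $P=\PP(V)\to X$, and a section of $\OO_{\PP^N}(m)\otimes\OO_P(1)$ on $Z\times_XP$ whose zero scheme has fibers of dimension at most $d-1$ over $P$.
\end{lm}
\begin{proof}
Take $m>\dim X$, and let $H$ be the projective space over $X$ of hypersurfaces of degree $m$ in $\PP^N$. Let $\Sigma\subset H$ be the locus of hypersurfaces which meet the corresponding fiber of $Z$ in dimension $d$. It is closed, by semicontinuity.

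A geometric fiber of $\Sigma$ is a finite union of linear spaces, each formed by the hypersurfaces containing a given $d$-dimensional variety. These spaces have codimension at least $m+1$, because $m+1$ distinct points impose independent conditions on forms of degree $m$.

Let $G\to X$ be the Grassmannian of lines in $H$, of relative dimension $r$. The lines meeting $\Sigma$ form a closed subset $\Sigma'\subset G$, of codimension at least $m$ in each fiber. Hence
$$
\dim\Sigma'\leq\dim X+r-m<r.
$$
Fix an ample line bundle on $G$. Choose successively $r$ sections of its powers, each nonzero at the generic points of the subset of $\Sigma'$ cut out by the previous ones. Their common zero scheme $G_0$ is disjoint from $\Sigma'$. It meets every fiber of $G/X$, since these are projective of dimension $r$. So an alteration of $X$ factors through $G_0$. The pullback of the universal line, with its universal hypersurface, has the required property.
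\end{proof}

\section{Riemann-Roch formulas for unstable operations}

We keep the assumptions of Paragraph \ref{num:rational}.

\subsection{The additive case}

For a pointed operation $\theta$ and a line bundle $L$, write the expansion of Proposition \ref{prop:expansion} as $\theta^L=\sum_{k\geq0}c_1(L)^k.S_k\theta$. Thus $S_0\theta=\sigma\theta$.

\begin{lm}\label{lm:divisor}
Let $\theta$ be a pointed operation over $X\in\base$, and let $i:D\to X$ be a regular divisor with normal bundle $N$. For $z\in\E^{(-1)}(D)$ and $a\in\QQ$,
\begin{equation}\label{eq:divisor}
\theta(a.i_*z)=\sum_{k\geq0}a^{k+1}\,i_*\big(c_1(N)^k.S_k\theta(z)\big).
\end{equation}
If $\theta$ is additive, then for any line bundle $L$ on $X$ and any $x\in\E^{(-1)}(X)$,
\begin{equation}\label{eq:linear}
\theta(i_*z)=i_*\sigma\theta(z),\qquad\theta(c_1(L).x)=c_1(L).\sigma\theta(x).
\end{equation}
\end{lm}
\begin{proof}
Let $z$ be a class in $\E^{(-1)}(W)$ for some $W\in\base/X$, and put $t=c_1(\OO(1))$ on $\PP^m_W$. For $a\in\ZZ$ we have $c_1(\OO(a)).z=t.(az)$. Evaluating $\theta$ on both sides by \eqref{eq:euler} gives
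$$
\sum_k(at)^{k+1}S_k\theta(z)=\sum_kt^{k+1}S_k\theta(az).
$$
As $m$ is arbitrary, $S_k\theta(az)=a^{k+1}S_k\theta(z)$ for all $a\in\ZZ$, hence for all $a\in\QQ$. If $\theta$ is additive, so is $S_k\theta$, which forces $S_k\theta=0$ for $k>0$. The lemma now follows from Theorem \ref{thm:closed} and \eqref{eq:euler}.
\end{proof}

\begin{thm}\label{thm:additive}
Let $\theta$ be an additive operation over $T$, and put $\theta_n=\sigma^{-n}\theta$ for $n\leq0$. Let $Z$ be projective over $X\in\base/T$, and let $\alpha\in H_d(Z/X)$. For $n\leq\min(0,d)$ and $y\in\bar\E^{(n)}(Z)$,
\begin{equation}\label{eq:additive}
\theta_{n-d}\Big(\int_\alpha y\Big)=\int_\alpha\theta_n(y).
\end{equation}
In particular, for a projective morphism $f$ in $\base/T$,
\begin{align*}
\theta\circ f_*&=f_*\circ\sigma^c\theta&&\text{if $f$ has codimension $c\geq0$},\\
\sigma^d\theta\circ f_*&=f_*\circ\theta&&\text{if $f$ has relative dimension $d\geq0$}.
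\end{align*}
\end{thm}
\begin{proof}
Let $\eps(\alpha)\in\F^{**}(X)$ be the difference of the two sides of \eqref{eq:additive}. It is $\QQ$-linear in $\alpha$. By \eqref{eq:rules} and the naturality of the $\theta_n$, we have $\eps(g_*\alpha)=\eps(\alpha)$ and $\pi^*\eps(\alpha)=\eps(\pi^*\alpha)$, where $y$ is pulled back as needed. So we may assume that $X$ is connected, and we may replace it by an alteration.

\smallskip
\noindent\emph{Step 1: the fibers of $Z/X$ have dimension at most $d$, with $d\geq0$.}
We use induction on $d$, for all $X$ at once. If $d=0$, Lemma \ref{lm:split}(2) reduces us to the class of a section $s$. Then $\int_\alpha=s^*$, and $\eps(\alpha)=0$ by naturality.

Let $d\geq1$. Apply Lemma \ref{lm:pencil}. Denote by $q:P\to X$ the $\PP^1$-bundle, by $L$ the line bundle and by $\tilde Z\subset Z\times_XP$ the zero scheme that it provides. As $L$ is trivial outside $\tilde Z$, localization shows that the class
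$$
\tilde\alpha=c_1(L).q^*\alpha\in H_{d-1}(Z\times_XP/P)
$$
comes from $\tilde Z$. By induction, $\eps(\tilde\alpha)=0$.

Put $t=c_1(\OO_P(1))$ and $\beta=m\,c_1(\OO_{\PP^N}(1)).\alpha\in H_{d-1}(Z/X)$. The projection formula gives
$$
\int_{\tilde\alpha}y=q^*\int_\beta y+t.q^*\int_\alpha y,
$$
and the same identity holds with $\theta_n(y)$ in place of $y$. The displayed class lies in $\E^{(n-d+1)}(P)$, and $n-d+1\leq0$. So we can evaluate $\theta_{n-d+1}$ on it, and \eqref{eq:linear} yields
$$
0=\eps(\tilde\alpha)=q^*\eps(\beta)+t.q^*\eps(\alpha).
$$
By the projective bundle theorem, $\eps(\alpha)=0$.

\smallskip
\noindent\emph{Step 2: the general case.}
We use induction on $\dim X$, for all $d\geq n$ at once. Alterations do not increase the dimension. By Lemma \ref{lm:split}(1) and Step 1, we may assume that $\alpha=[W/X]$, where $W\to X$ factors through a regular divisor $i:D\to X$. No such term occurs if $\dim X=0$.

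We have $[W/X]=[W/D].[D/X]$, so $\int_{[W/X]}=i_*\int_{[W/D]}$. Formula \eqref{eq:linear} for $\theta_{n-d}$ gives $\eps([W/X])=i_*\eps([W/D])$. This vanishes, because $\dim D<\dim X$.
\end{proof}

\subsection{The general case}

\begin{df}
An operation $\theta$ over $T$ is \emph{polynomial} if, for all $W\in\base/T$, its restriction to each finite dimensional subspace of $\E^{(0)}(W)$ is a polynomial map.
\end{df}

\begin{num}\label{num:nabla}
Fix $c\geq0$. Let $\theta$ be an arbitrary operation over $X\in\base$ if $c>0$, and a polynomial one if $c=0$. For $W\in\base/X$, $x\in\E^{(0)}(W)$ and $y\in\E^{(-c)}(W)$, put
$$
(\nabla_y\theta)(x)=
\begin{cases}
(\sigma^c\Delta_x\theta)(y)&\text{if }c>0,\\[2pt]
\frac{d}{da}\theta(x+ay)\big|_{a=0}&\text{if }c=0.
\end{cases}
$$
By Theorem \ref{thm:closed}, this is the derivative described in the introduction. It is natural in $W$ and additive in $y$; for $c>0$ the additivity is Corollary \ref{cor:twist}(2). For fixed $y$, we get an operation $\nabla_y\theta$ over $W$, polynomial if $c=0$. So the construction can be iterated.

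For $p:Z\to X$ projective, let $Z^k$ be the $k$-fold fiber product over $X$. A class $\alpha\in H_{-c}(Z/X)$ has external powers $\alpha^k\in H_{-kc}(Z^k/X)$, defined by $\alpha^0=1$ and $\alpha^k=p^*(\alpha^{k-1}).\alpha$. For $y\in\bar\E^{(-c)}(Z)$, we denote by $y_j$ its pullback along the $j$-th projection of $Z^k$.
\end{num}

\begin{prop}\label{prop:derivative}
With these notations, put $z=\int_\alpha y$ and let $x\in\E^{(0)}(X)$. Then $a\mapsto\theta(x+az)$ is a polynomial function on $\QQ$, and
$$
\frac{d}{da}\,\theta(x+az)=\int_\alpha(\nabla_y\theta)(x+az).
$$
\end{prop}
\begin{proof}
As $x$ is arbitrary, it suffices to compute the derivative at $a=0$. If $c=0$, the function is polynomial by assumption. The formula is then Theorem \ref{thm:additive} for the additive operation $y\mapsto(\nabla_y\theta)(x)$ over $X$.

Let $c>0$. We may assume that $X$ is connected, and both assertions can be checked on an alteration. By Lemma \ref{lm:split}(1), we may thus assume that $\alpha=\sum_jm_j\,g_{j*}[W_j/X]$, where $W_j\to X$ factors through a regular divisor $i_j:D_j\to X$. Then $z=\sum_jm_j\,i_{j*}z_j$, with $z_j=\int_{[W_j/D_j]}y$. Consider the function
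$$
G(a_1,\dots,a_r)=\theta\Big(x+\sum_ja_j\,i_{j*}z_j\Big).
$$
Apply \eqref{eq:divisor} to the operations $\Delta_{x'}\theta$, for varying $x'$. It shows that $G$ is polynomial in each $a_j$ when the other variables are fixed. The degree is bounded independently of these variables, since the Chern class of the normal bundle of $D_j$ is nilpotent. By Lagrange interpolation $G$ is a polynomial, and so is $\theta(x+az)=G(am_1,\dots,am_r)$.

Formula \eqref{eq:divisor} also gives $\frac{\partial G}{\partial a_j}(0)=i_{j*}(\sigma\Delta_x\theta)(z_j)$. The operation $\sigma\Delta_x\theta$ on $\E^{(-1)}$ is additive, and $W_j\to D_j$ has codimension $c-1\geq0$. So Theorem \ref{thm:additive} applies:
$$
\frac{\partial G}{\partial a_j}(0)
=i_{j*}\int_{[W_j/D_j]}(\sigma^c\Delta_x\theta)(y)
=\int_{[W_j/X]}(\nabla_y\theta)(x).
$$
It remains to multiply by $m_j$ and sum over $j$.
\end{proof}

\begin{thm}\label{thm:main}
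Let $f:Y\to X$ be a projective morphism in $\base$, of codimension $c\geq0$. Let $\theta$ be any operation over $X$, assumed polynomial if $c=0$. For every $y\in\E^{(-c)}(Y)$, the class $(\nabla_y\theta)(a.f^*f_*y)$ is polynomial in $a\in\QQ$, and
\begin{align}
\theta(f_*y)&=\theta(0)+f_*\Big(\int_0^1(\nabla_y\theta)(a.f^*f_*y)\,da\Big),\label{eq:main1}\\
\theta(f_*y)&=\sum_{k\geq0}\frac1{k!}\int_{[Y/X]^k}(\nabla_{y_k}\cdots\nabla_{y_1}\theta)(0).\label{eq:main2}
\end{align}
Almost all terms of the sum vanish, including those with $kc>\dim X$.
\end{thm}
\begin{proof}
We have $f^*f_*y=\int_{f^*[Y/X]}y$. So the first assertion is Proposition \ref{prop:derivative} for the operation $\nabla_y\theta$ over $Y$. Formula \eqref{eq:main1} follows by integrating the formula of that proposition, for $x=0$ and $\alpha=[Y/X]$.

For \eqref{eq:main2}, we return to an arbitrary class $z=\int_\alpha y$ as in the proposition. We show by induction on $k$ that
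\begin{equation}\label{eq:taylor}
\frac{d^k}{da^k}\,\theta(az)\Big|_{a=0}=\int_{\alpha^k}(\nabla_{y_k}\cdots\nabla_{y_1}\theta)(0).
\end{equation}
This is trivial for $k=0$. For $k\geq1$, write $\alpha=\sum_jm_j\,g_{j*}[W_j/X]$ with $W_j\in\base$, and let $f_j:W_j\to X$ be the structural morphism. The proposition gives
$$
\frac{d}{da}\,\theta(az)=\sum_jm_j\,f_{j*}\big((\nabla_{y_{W_j}}\theta)(a.f_j^*z)\big).
$$
Now $f_j^*z=\int_{f_j^*\alpha}y$. Apply the induction hypothesis to this class and to the operation $\nabla_{y_{W_j}}\theta$ over $W_j$. The left side of \eqref{eq:taylor} becomes
$$
\sum_jm_j\int_{[W_j/X]}\int_{f_j^*(\alpha^{k-1})}(\nabla_{y_k}\cdots\nabla_{y_1}\theta)(0).
$$
By the bivariant projection formula,
$$
\alpha^k=\sum_jm_j\,(g_j\times1)_*\big(f_j^*(\alpha^{k-1}).[W_j/X]\big).
$$
So \eqref{eq:taylor} follows from \eqref{eq:rules} and Lemma \ref{lm:extend}. Formula \eqref{eq:main2} is now the Taylor expansion of the polynomial $\theta(a.f_*y)$, evaluated at $a=1$. Finally, $H_{-kc}(Y^k/X)=0$ when $kc>\dim X$.
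\end{proof}

\begin{num}\label{num:todd}
\textit{Arbitrary orientations.} Suppose that $f_*$ denotes the Gysin morphisms for other orientations of $\E$ and $\F$. Let $\td_\E$ be the Todd class of the identity of $\E$, from the given orientation to the canonical one, and define $\td_\F$ likewise. By Example \ref{ex:ring}, $f_*y=\int_{[Y/X]}\tilde y$, where $\tilde y=\td_\E(\tau_f).y$. So \eqref{eq:main2} holds with $\tilde y$ in place of $y$ on the right, and \eqref{eq:main1} becomes
$$
\theta(f_*y)=\theta(0)+f_*\Big(\td_\F(-\tau_f).\int_0^1(\nabla_{\tilde y}\theta)(a.f^*f_*y)\,da\Big).
$$
\end{num}

\begin{rem}
Consider an operation with rational values on an integral theory. If it is polynomial on every finitely generated subgroup, it extends uniquely to a polynomial operation on the rationalized theory. So the theorem applies to it. This covers all additive operations with rational values.
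\end{rem}

\section{Examples and applications}

\subsection{Consequences}

\begin{cor}
Let $\theta:\E^{p,q}\to\F^{**}$ be an additive operation over $T$.
\begin{enumerate}
\item Let $X,Y\in\base/T$. Consider a cycle on $X\times_TY$ of relative $\delta$-dimension $0$ over $X$, whose support is projective over $X$. Then $\theta$ commutes with the map it induces from the cohomology of $Y$ to that of $X$. In particular, over a field, $\theta$ defines a natural transformation of functors on effective Chow motives.
\item Let $d>0$. There is an additive operation $R$ such that $\theta f_*=f_*R$ for all projective $f$ of relative dimension $d$ in $\base/T$ if and only if $\theta$ is the $d$-fold desuspension of an additive operation.
\end{enumerate}
\end{cor}
\begin{proof}
Point (1) is Theorem \ref{thm:additive} with $n=d=0$. Point (2) combines that theorem with Proposition \ref{prop:converse}.
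\end{proof}

\begin{ex}
Let $\varphi$ be a morphism of presheaves of bigraded rings, as in Example \ref{ex:ring}. Its leading coefficient $b$ may now be a zero divisor, or even nilpotent. Since $\sigma\varphi=b\varphi$, Theorem \ref{thm:additive} gives
$$
\varphi(f_*y)=b^c.f_*\varphi(y),\qquad\text{respectively}\qquad b^d.\varphi(f_*y)=f_*\varphi(y),
$$
for $f$ projective of codimension $c\geq0$, respectively of relative dimension $d\geq0$. A factorization through $\PP^n_X$ only gives these identities after multiplication by a further power of $b$.
\end{ex}

\begin{cor}\label{cor:regular}
Assume that $\E$, $\F$ and $\theta$ are defined on the category of all schemes. Then \eqref{eq:main2}, and for additive $\theta$ the last two formulas of Theorem \ref{thm:additive}, hold for projective lci morphisms $f:Y\to X$ with $X$ any regular separated scheme. The conditions on the codimension and on $\theta$ are unchanged.
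\end{cor}
\begin{proof}
Assume that $X$ is connected. Write it as a limit, with affine transition maps, of separated schemes of finite type over $\ZZ$. Projective direct images preserve constructible objects and commute with base change. So by continuity (\cite[\S4.2, \S4.3]{CD}), the scheme $Y$, the class $y$ and the class $\alpha=[Y/X]$ descend to some stage $X_0$. Since $\theta$ is defined on singular schemes, every term of the formulas makes sense over $X_0$ and commutes with base change.

By Chow's lemma and (A), there is a projective surjection $X_0'\to X_0$ with $X_0'$ regular and quasi-projective over $\ZZ$. The formulas hold over $X_0'$ by \eqref{eq:additive} and \eqref{eq:taylor}. Hence they hold over $X'=X\times_{X_0}X_0'$. This scheme carries a cycle of relative $\delta$-dimension $0$ and nonzero degree over the regular scheme $X$. By Paragraph \ref{num:cycles}, $\F^{**}(X)\to\F^{**}(X')$ is therefore injective.
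\end{proof}

\subsection{Optimality}\label{sec:optimal}

In the following examples, $S=\Spec\CC$.

\begin{ex}
\textit{Negative codimension.} Let $\E$ be rational Betti cohomology and let $\F=\HB$. Both $\E^{0,0}$ and $\F^{0,0}$ are the presheaf of locally constant $\QQ$-valued functions. Let $\theta$ be the resulting additive isomorphism. Let $f:Y\to S$ be an abelian variety of dimension $d>0$, and let $y$ be the Betti class of a point. Then $\theta(f_*y)=1$ and $\theta(0)=0$.

For $k\geq1$, consider any class on $Y^k$ obtained by natural transformations over $S$ from the $y_j$, from $f^*f_*y$ and from Chern classes of the tangent bundles. It is invariant under translations, because these inputs are. A translation invariant element of $CH_0(Y^k)_\QQ$ has degree zero. Indeed, translation by a point $u$ changes its sum in $Y^k(\CC)\otimes\QQ$ by its degree times $u$. So no sum of direct images of such classes equals $\theta(f_*y)$.
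\end{ex}

\begin{ex}
\textit{Coefficients.} Fix a prime $\ell$ and a codimension $c\geq0$. Take for $\E$ and $\F$ algebraic K-theory with coefficients in $\ZZ_{(\ell)}$. Its Gysin morphisms are the usual direct images (\cite[Ex.~3.3.4]{Deg}). Let $\theta$ be the Adams operation $\psi^\ell$ on $K_0$.

Put $Y=\AA^m-0$, and let $g:Y\to X_0=Y/\mu_\ell$ be the quotient map. The scheme $X_0$ is the complement of the zero section of $\OO(-\ell)$ on $\PP^{m-1}$. Hence
$$
K_0(Y)=\ZZ,\qquad K_0(X_0)=\ZZ[\lambda]/\big((\lambda-1)^m,\lambda^\ell-1\big),\qquad g_*1=\sum_{j=0}^{\ell-1}\lambda^j,
$$
where $\lambda$ is the class of the tautological line bundle. Let $s:X_0\to\PP^c_{X_0}$ be a constant section, and put $f=sg$. This is a finite morphism of codimension $c$, and
$$
\psi^\ell(f_*1)=\ell^c\,s_*\psi^\ell(g_*1)=s_*(\ell^{c+1}).
$$
If this class were in the image of $f_*$, then $\ell^{c+1}$ would be a multiple of $g_*1$. It would then vanish in $\ZZ_{(\ell)}[\zeta_\ell]/(\zeta_\ell-1)^m$, which is false for $m>(c+1)(\ell-1)$. So $\theta(f_*1)-\theta(0)$ is not a direct image from $Y$, nor from any $Y^k$ with $k\geq1$.
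\end{ex}

\begin{ex}
\textit{Polynomiality in codimension zero.} Take $\E=\F=\HB$. Any function $\theta:\QQ\to\QQ$ defines an operation on $\E^{0,0}$. Let $f$ be the trivial covering of $S$ of degree $m$, and let $y=1$. Suppose that $\theta(f_*y)$ is a finite sum of direct images of classes $R_k(y_1,\dots,y_k)$ on the $Y^k$, for natural transformations $R_k$ independent of $m$. Then $\theta(m)=\sum_km^kR_k(1,\dots,1)$ is a polynomial in $m$. This fails if $\theta(m)=2^m$ for all $m>0$.
\end{ex}

\end{document}
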